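# Low rank phase retrieval with quadratic rank dependence, without incoherence or conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover an $n\times q$ matrix of rank $r$ from $m$ phaseless Gaussian measurements of each column. The best previous guarantee for accuracy $\epsilon$ needs $mq\gtrsim\kappa^6\mu^2nr^2(r+\log(1/\epsilon))$, where $\kappa$ is the condition number and $\mu$ is the incoherence. We give a polynomial-time algorithm that needs only $mq\gtrsim nr^2+q(r+\log q)$ whenever the columns are in general position. For other matrices the sample size is governed by the strength of the column matroid. We show that this parameter also determines identifiability, and we give low-degree evidence that efficient algorithms need the factor $r^2$.

## 1. The problem and previous results

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Fix $X=[x_1,\dots,x_q]\in\mathbb K^{n\times q}$ of known rank $r$, with column space $U$. We observe
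$$y_k=|A_kx_k|,\qquad k=1,\dots,q.$$
The known matrices $A_k\in\mathbb K^{m\times n}$ have independent centered Gaussian entries of variance $1/m$, circularly symmetric if $\mathbb K=\mathbb C$. Zero columns are visible in the data, so we assume there are none and put $u_k=x_k/\|x_k\|$. Errors are measured by $\operatorname{dist}(z,x)=\min_{|\phi|=1}\|z-\phi x\|$.

Write the reduced SVD as $X=U_0\Sigma B$ with $BB^*=I_r$, and set
$$\kappa=\frac{\sigma_1(X)}{\sigma_r(X)},\qquad \mu^2=\frac qr\max_k\|Be_k\|^2,\qquad \rho=\frac{q\max_k\|x_k\|^2}{\|X\|_F^2}.$$
Then $\mu^2\le\rho\kappa^2$. The table lists the leading sample requirements for relative error $\epsilon$.

| Work | Requirement on $mq$ |
|---|---|
| Vaswani, Nayer, Eldar [1] | $\rho^2\kappa^4nr^4\epsilon^{-4}$, up to logarithms |
| Nayer, Narayanamurthy, Vaswani [2] | $\kappa^{10}\mu^4nr^4\log(1/\epsilon)$ |
| Nayer, Vaswani [3] | $\kappa^4\mu^2nr^2(\kappa^4r+\log(1/\epsilon))$ |
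| Nayer, Vaswani [4] | $\kappa^6\mu^2nr^2(r+\log(1/\epsilon))$ |
| **This paper** | $\mu^2nr^2$, and $nr^2$ for columns in general position |

The bounds of [3,4] are the best I know of. The result of [3] also needs $m\gtrsim\max(r,\log q,\log n)\log(1/\epsilon)$. The paper [4] allows a weaker incoherence parameter $\mu_0$, which satisfies $\mu\le\kappa\mu_0$, so our bound improves on it under that assumption too. For *linear* measurements, [4] already obtains quadratic dependence on $r$, with factors depending on $\kappa$, $\mu$ and $\epsilon$.

## 2. New results

For $S\subseteq[q]$, let $X_{S^c}$ be $X$ with the columns in $S$ deleted. The *strength* of $X$ is
$$\tau(X)=\min\Big\{\frac{|S|}{r-\operatorname{rank}X_{S^c}}:\ \operatorname{rank}X_{S^c}<r\Big\}\in[1,q/r].$$
It depends only on which sets of columns are linearly independent. By Edmonds' base packing theorem, its integer part is the largest number of disjoint bases of $U$ among the columns.

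With $\tilde X=[u_1,\dots,u_q]$, define
$$\sigma^{(\tau)}(X)=\min_{|S|<r\tau}\ \sigma_{r-\lfloor|S|/\tau\rfloor}(\tilde X_{S^c}).$$
This is positive for $\tau\le\tau(X)$. It will affect only the running time.

**Theorem 1.** There are absolute constants $C_0,c>0$ and an algorithm with the following property. Its inputs are the data, $r$, a parameter $\tau\in(0,q/r]$, and $\epsilon\in(0,1)$. Suppose
$$m\ge C_0\Big(\frac{nr}{\tau}+r\log\frac{2q}{r\tau}+\log q\Big).\tag{1}$$
Then, with probability at least $1-e^{-cm}$, its output satisfies $\operatorname{dist}(\hat x_k,x_k)\le\epsilon\|x_k\|$

- (a) for all but at most $r\tau/2$ columns, with no further assumption on $X$;
- (b) for every column, if $\tau\le\tau(X)$ and $\epsilon\le\sigma^{(\tau)}(X)$.

The algorithm uses $\operatorname{poly}(n,m,q)\log(2/\epsilon)$ exact arithmetic operations and Hermitian eigendecompositions.

Condition (1) does not involve $\epsilon$. The restriction on $\epsilon$ in (b) therefore costs no measurements, only a logarithmic factor in time.

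**Corollary 2.** The following sample sizes suffice for arbitrarily small $\epsilon$.

1. If every $r$ columns are linearly independent, all columns are recovered when $mq\ge C(nr^2+qr+q\log q)$.
2. For every $X$ and $\epsilon\le1/(2\kappa)$, all columns are recovered when $mq\ge C(\mu^2nr^2+qr\log(2\mu)+q\log q)$.
3. For every $X$, 99% of the columns are recovered when $mq\ge C(nr^2+qr+q\log q)$.

Dependence on the strength cannot be avoided. Call $X$ *identifiable* if every matrix of rank at most $r$ with the same measurements equals $X$ up to column phases.

**Theorem 3.** Let $\nu=\dim_{\mathbb R}\mathbb K$. If $m>\nu\big(r+(n-r)/\tau(X)\big)$, then $X$ is almost surely identifiable. If $m<\max(r,n/\tau(X))$, it is never identifiable.

The leading term of (1) thus exceeds the information-theoretic one by a factor $r$. Theorem 9 gives low-degree evidence that this gap is computational. It is not a proof of hardness for all algorithms. All results here concern noiseless data, and our running-time bound is larger than that of [4].

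**Method and credit.** Earlier analyses use fresh samples at each iteration. We use one batch for all iterations and a second batch for a final step. On the first batch, every subspace of dimension $O(r)$ is measured well by all but $O(\tau)$ columns. The exceptional columns may change at every iteration. We control them with a potential that reweights columns according to both residual and leverage.

Several ingredients are borrowed: spectral initialization [5], the local analysis of amplitude gradients [6], expanding and pruning a subspace [7], truncating to an enlarged rank [8], the log-determinant rank surrogate [9], and reweighting to reduce leverage [10]. Recovering most of a matrix first and then repairing the rest follows the matrix completion strategy of [11].

**Conventions.** $P_W$ is the orthogonal projection onto $W$, and $P_W^\perp=I-P_W$. Absolute constants are fixed in this order:

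- $\theta$, in Lemma 5, and $\gamma=\theta^{3/2}/60000$;
- a small $\delta\le\gamma^2/160$ and then a large integer $K$, both in Lemma 7;
- finally $C_0$.

Put
$$b=\frac{\tau}{18K^3},\qquad \beta=Kb,\qquad D=(2K+3)r.$$
We assume $b\ge1$ until Section 6. Splitting the data changes only constants, so we assume two independent batches, each with an even number $m$ of measurements per column.

## 3. A single column

Let $\operatorname{ph}(t)=t/|t|$, with $\operatorname{ph}(0)=1$. Define
$$f_k(z)=\big\||A_kz|-y_k\big\|^2,\qquad g_k(z)=A_k^*\big(A_kz-y_k\circ\operatorname{ph}(A_kz)\big).$$
For every subspace $W$,
$$\|P_Wg_k(z)\|\le\|A_kP_W\|\sqrt{f_k(z)}.\tag{2}$$

Let $\Theta_k$ be diagonal, with $+1$ at the $m/2$ largest entries of $y_k$ and $-1$ elsewhere. Set
$$T_k=\frac{\|y_k\|^2}{y_k^*\Theta_ky_k}\Theta_k,\qquad M_k=A_k^*T_kA_k.$$
Then $\operatorname{tr}T_k=0$ and $u_k^*M_ku_k=\|A_ku_k\|^2$. The spectral estimate in $W$ is $\operatorname{sp}_k(W)=\|y_k\|v$, where $v$ maximizes $v^*M_kv$ over unit vectors of $W$. We put $\operatorname{sp}_k(\{0\})=0$.

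Column $k$ is *regular* if:

- $\big|\|A_ku_k\|^2-1\big|\le\delta/4$ and $\|T_k\|\le3$;
- at most $\theta m/2$ entries of $|A_ku_k|$ are below $\theta/(4\sqrt m)$.

Write $a_i^*$ for the rows of $A_k$. The column is *good for a subspace $E$* if it is regular and:

- **(G1)** $\|A_kP_E\|\le2$.
- **(G2)** $\sum_i|a_i^*Ha_i|\ge\frac12\|H\|$ for every Hermitian $H$ of rank at most two with range in $E$.
- **(G3)** Every submatrix of $A_kP_E$ with at most $\theta m$ rows has norm at most $1/100$.
- **(G4)** $\|P_E(M_k-u_ku_k^*)P_E\|\le\delta$.

These properties do not change when $x_k$ and $y_k$ are multiplied by the same positive number.

**Lemma 4.** Suppose a column, whose index we omit, is good for $E\ni x$. Let $W\subseteq E$ be a subspace and let $z\in W$. Then:

- (a) $\frac12\sqrt{f(z)}\le\operatorname{dist}(z,x)\le12\sqrt{f(z)}$.
- (b) $f(z-\frac14P_Wg(z))\le f(z)-\frac14\|P_Wg(z)\|^2$.
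- (c) If $f(z)\le\gamma^2\|y\|^2$, then $\sqrt{f(z)}\le24\|P_Wg(z)\|+4\|P_W^\perp x\|$.
- (d) $f(\operatorname{sp}(W))\le(32\|P_W^\perp u\|^2+80\delta)\|y\|^2$.

*Proof.* Choose the phase of $x$ so that $x^*z\ge0$, and put $h=z-x$. Then $\|h\|=\operatorname{dist}(z,x)$.

(a) The left inequality follows from (G1). For the right one, put $s=z+x$ and $H=zz^*-xx^*=\frac12(hs^*+sh^*)$. Since $h^*s$ is real,
$$\|H\|\ge\tfrac12\|h\|\|s\|\ge\frac{\|h\|(\|z\|+\|x\|)}{2\sqrt2}.$$
By (G2), Cauchy–Schwarz and (G1),
$$\tfrac12\|H\|\le\sum_i\big||a_i^*z|^2-y_i^2\big|\le2\sqrt{f(z)}\,(\|z\|+\|x\|).$$
Hence $\|h\|\le8\sqrt2\sqrt{f(z)}$.

(b) Keeping the phases of $Az$ fixed gives $f(z+v)\le f(z)+2\operatorname{Re}\langle g(z),v\rangle+\|Av\|^2$. Take $v=-\frac14P_Wg(z)$ and use (G1).

(c) Put $\omega_i=|\operatorname{ph}(a_i^*z)-\operatorname{ph}(a_i^*x)|\le2$ and $e_i=y_i\omega_i^2/2$. Direct expansion gives
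$$\operatorname{Re}\langle g(z),h\rangle=f(z)+\sum_i(|a_i^*z|-y_i)e_i.$$
The triangle inequality gives $y_i\omega_i\le2|a_i^*h|$, so $e_i\le\omega_i|a_i^*h|$.

Let $I$ consist of the indices with $y_i<\theta\|x\|/(4\sqrt m)$ or $|a_i^*h|>3\|h\|/\sqrt{\theta m}$. Regularity and (G1) give $|I|\le\theta m$. By (a), $\|h\|\le24\gamma\|x\|$. Thus for $i\notin I$,
$$\omega_i\le24\,\theta^{-3/2}\|h\|/\|x\|\le1/100.$$
Using (G3) on $I$ and (G1) off $I$, we get $\|e\|\le\|h\|/25\le\frac12\sqrt{f(z)}$. Therefore
$$\tfrac12f(z)\le\operatorname{Re}\langle g(z),h\rangle\le\|P_Wg(z)\|\,\|h\|+\|P_Eg(z)\|\,\|P_W^\perp x\|.$$
Now apply (a), (2) and (G1).

(d) The case $W=\{0\}$ is immediate. Otherwise, (G4) shows that the maximizer $v$ satisfies $|u^*v|^2\ge\|P_Wu\|^2-2\delta$. Hence $\operatorname{dist}(v,u)^2\le2\|P_W^\perp u\|^2+4\delta$. Regularity gives $|\|y\|-\|x\||\le\delta\|x\|$, so
$$\operatorname{dist}(\operatorname{sp}(W),x)^2\le(4\|P_W^\perp u\|^2+10\delta)\|x\|^2.$$
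Finish with (a) and $\|x\|^2\le2\|y\|^2$. ∎

## 4. One event for all subspaces

In this section $C,c$ may depend on $\theta,\delta,K$, but not on $C_0$. We use Bernstein's inequality, volumetric nets and Gaussian concentration [12]. We also use two published estimates, valid over both fields.

- An $\ell\times p$ standard Gaussian matrix has norm at most $\sqrt\ell+C'(\sqrt p+t)$ with probability at least $1-2e^{-t^2}$, where $C'$ is absolute [12].
- Let $a_1,\dots,a_m\in\mathbb K^p$ be independent centered Gaussian vectors with covariance $I/m$, where $m\ge Cp$. With probability at least $1-3e^{-cm}$, every Hermitian $H$ of rank at most two satisfies $\sum_i|a_i^*Ha_i|\ge\frac34\|H\|$ [13].

**Lemma 5.** Fix $k$ and a nonzero subspace $E$ with $m\ge C\dim E$. With probability at least $1-e^{-cm}$, column $k$ is regular and satisfies (G1)–(G4) with the stronger constants $\frac32,\frac34,\frac1{200},\frac\delta2$.

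*Proof.* Omit $k$ and put $w=Au$. Since $\Theta$ is the best balanced choice of signs,
$$w^*\Theta w\ge\sum_{j\le m/2}\big||w_{2j}|^2-|w_{2j-1}|^2\big|.$$
The right side has mean $2/\pi$ over $\mathbb R$ and $1/2$ over $\mathbb C$. Also $\Pr(|w_i|<\theta/(4\sqrt m))\le\theta/4$. Bernstein's inequality now gives regularity.

The two quoted estimates give (G1) and (G2). For (G3), apply the norm estimate to each set of $\lfloor\theta m\rfloor$ rows, with $t=\sqrt m/(800C')$. There are at most $(e/\theta)^{\theta m}$ such sets, so the union bound succeeds for a small absolute $\theta$. This fixes $\theta$.

For Hermitian $H$, define
$$\xi_k(H)=\operatorname{tr}\big[H(M_k-\|A_ku_k\|^2u_ku_k^*)\big].$$
Condition on a regular $w$. This fixes $T$, while $G=A(I-uu^*)$ is independent of $w$. We have
$$\xi_k(H)=2\operatorname{Re}(w^*TGHu)+\operatorname{tr}(TGHG^*).$$
Suppose $\operatorname{rank}H\le d$ and $\|H\|\le2$. The first term is centered Gaussian with variance at most $C/m$. Since $\operatorname{tr}T=0$, the second has the law of
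$$\frac1m\sum_{i\le m}\sum_{j\le d}T_{ii}\lambda_j(|\chi_{ij}|^2-1),$$
where $|\lambda_j|\le2$ and the $\chi_{ij}$ are independent standard Gaussians. By Cauchy–Schwarz,
$$\mathbb E\big[e^{s\xi_k(H)}\mid A_ku_k\big]\le e^{Cs^2d/m}\qquad(|s|\le cm).\tag{3}$$
Apply (3) to $H=vv^*$, with $v$ in a $\frac14$-net of the unit sphere of $E$. This gives $\|P_E(M-\|w\|^2uu^*)P_E\|\le\delta/4$ with the required probability. Regularity then gives the stronger (G4). ∎

**Lemma 6.** Under (1), with probability at least $1-e^{-cm}$, all columns are regular and the following hold simultaneously.

- **(U1)** If $\dim E\le D$, then $\sum_k(\|A_kP_E\|^2-18)_+\le b/2$.
- **(U2)** If $\dim E\le D$, then all but at most $b$ columns are good for $E$.
- **(U3)** If $1\le d\le r$ and $P$ is an orthogonal projection of rank at most $d$, then
$$\sum_k\big(|\operatorname{tr}[P(M_k-u_ku_k^*)]|-\delta\big)_+\le bd.$$

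*Proof.* By (1), the ratios $mb/(nD)$, $m/D$ and $m/\log(2q)$ can be made as large as needed. Regularity of all columns follows by a union bound. In this proof, replace $D$ by $\min(D,n)$.

*(U1).* The function
$$\Psi(Q)=\Big(\sum_k(\|A_kQ\|-3)_+^2\Big)^{1/2}$$
is convex on $\mathbb K^{n\times D}$. Take a $\frac12$-net $\mathcal N$ of the operator-norm unit ball, with $|\mathcal N|\le5^{2nD}$. The ball is contained in $\operatorname{conv}(2\mathcal N)$.

For fixed $Q\in2\mathcal N$, Lemma 5 gives $\Psi(Q)=0$ with probability at least $1/2$. Moreover, $\Psi(Q)$ is $2/\sqrt m$-Lipschitz in the underlying standard Gaussians. Concentration about the median gives
$$\Pr(\Psi(Q)>\sqrt b/2)\le e^{-mb/32}.$$
A union bound and convexity give $\Psi^2\le b/4$ on the whole ball. Finally use $(t^2-18)_+\le2(t-3)_+^2$ for $t\ge0$.

*(U2).* Goodness passes to subspaces, so assume $\dim E=D$. Put $\zeta=\delta/1000$. Take a $\zeta$-net of the $n\times D$ isometries, of size at most $(3/\zeta)^{2nD}$.

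For each net point $Q_0$, the probability that more than $b/2$ columns fail Lemma 5 on its range is at most $(qe^{-cm})^{b/2}\le e^{-cmb/4}$. By a union bound, we may assume this happens at no net point.

Let $Q$ be an isometry onto $E$, and choose $Q_0$ with $\|Q-Q_0\|\le\zeta$. Apply (U1) to the range of $Q-Q_0$. It shows that all but $b/2$ columns satisfy $\|A_k(Q-Q_0)\|\le5\zeta$.

Consider a column outside both exceptional sets, and express (G1)–(G4) in the coordinates given by the isometries. Replacing $Q_0$ by $Q$ changes the four quantities by at most $5\zeta$, $40\zeta\|H\|$, $5\zeta$ and $62\zeta$, respectively. These changes fit within the margins of Lemma 5.

*(U3).* Condition on all the vectors $A_ku_k$, assumed regular. Let $\mathcal H_d$ be the set of Hermitian matrices of rank at most $d$ and norm at most one. Each is a product $Q_1Q_2^*$ of $n\times d$ contractions, so $\mathcal H_d$ has a $\frac14$-net $\mathcal N_d$ of size $e^{Cnd}$.

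The difference between a point and its net point has rank at most $2d$, so it lies in $\frac14(\mathcal H_d+\mathcal H_d)$. Thus $\mathcal H_d\subseteq\mathcal N_d+\frac12\operatorname{conv}\mathcal H_d$. Iterating gives $\mathcal H_d\subseteq\operatorname{conv}(2\mathcal N_d)$.

The function $\Psi_1(H)=\sum_k(|\xi_k(H)|-\delta/2)_+$ is convex. Fix $H\in2\mathcal N_d$ and take $s=c'm/d$, with $c'$ small. By (3) and independence,
$$\mathbb Ee^{s\Psi_1(H)}\le\big(1+2e^{-s\delta/2+Cs^2d/m}\big)^q\le\exp(2qe^{-cm/r})\le e^{2r\tau}.$$
The last step uses the middle term of (1). Since $\tau=18K^3b$ and $m/r$ is large,
$$\Pr(\Psi_1(H)>bd)\le e^{2r\tau-c'mb}\le e^{-c'mb/2}.$$
Take a union bound over the nets and over $d$, and use convexity. By regularity, $\xi_k(P)$ differs from the trace in (U3) by at most $\delta/4$. ∎

From now on the first batch satisfies Lemma 6. The next section is deterministic.

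## 5. The main procedure

The procedure $\operatorname{Grow}(F,d,\eta)$ takes a subspace $F$, an integer $1\le d\le r$ with $\dim F+Kd\le2Kr$, and $\eta\in(0,1)$. It returns a subspace containing $F$. We analyze it under the hypothesis
$$\exists\,V\subseteq U:\quad\dim V\le d,\qquad\|P_{F+V}^\perp u_k\|\le\eta/\sqrt q\quad\text{for all }k.\tag{H}$$

Rescale the columns so that $\|y_k\|=1$, and write $\bar z=P_F^\perp z$. The state consists of positive weights $p_k$ and a matrix $Z=[z_1,\dots,z_q]$ with $\operatorname{rank}\bar Z\le Kd$. Define
$$L=\sum_kp_kf_k(z_k),\qquad\Omega=\beta I+\sum_kp_k\bar z_k\bar z_k^*,$$
$$\ell_k=p_k\bar z_k^*\Omega^{-1}\bar z_k,\qquad s_k=p_k\big(f_k(z_k)+\eta^2\big)+\beta\ell_k.$$

Start from $Z=0$ and $p_k=1$. Repeat the following for at most $6q(1+2\log(1/\eta))+1$ rounds.

- If some $s_k\notin[\frac12,2]$, replace $p_k$ by $p_k/s_k$ for one such $k$.
- Otherwise, if $L>K^3bd$, perform the matrix step below.
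- Otherwise stop.

Return $F+\operatorname{col}Z$.

**Matrix step.** Temporarily multiply $y_k$ and $z_k$ by $\sqrt{p_k}$. In the analysis, do the same to $x_k$. In these variables write $f_k=f_k(z_k)$ and $g_k=g_k(z_k)$, so that $L=\sum_kf_k$.

1. *Expand.* Put $W=F+\operatorname{col}Z$ and $\mathcal R=\{k:f_k>\gamma^2\|y_k\|^2\}$. Form
$$Y_1=\sum_kg_kg_k^*,\qquad Y_2=\sum_{k\in\mathcal R}f_kM_k.$$
For $i=1,2$, choose $W_i\subseteq W^\perp$ of dimension at most $d$ maximizing $\operatorname{tr}(P_{W_i}Y_i)$. This is an eigenvector computation. Put $W^+=W+W_1+W_2$.

2. *Update.* Column $k$ has three candidates: $z_k$, $z_k-\frac14P_{W^+}g_k$, and $\operatorname{sp}_k(W^+)$ with the phase closest to $z_k$. Among the candidates within distance $24\sqrt{f_k}$ of $z_k$, let $z_k^+$ have the smallest loss.

3. *Prune.* Keep $P_FZ^+$, and truncate the SVD of $\bar Z^+$ to rank $Kd$. Call the sum of these two parts $Z'$. Undo the scaling to obtain the new state.

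Progress is measured by
$$\Phi=L+\sum_k(p_k\eta^2-\log p_k)+\beta\log\det(\Omega/\beta).$$

**Lemma 7.** For suitable absolute $\delta$ and $K$, under (H), every matrix step decreases $\Phi$ by at least one.

*Proof.* Here $C$ and $C_1$ depend only on $\gamma$, and not on $\delta$ or $K$. Work in the rescaled variables. Since $s_k\le2$ and $\|x_k\|^2\le2p_k$,
$$f_k\le2,\qquad\ell_k\le2/\beta,\qquad\sum_k\|P_{F+V}^\perp x_k\|^2\le4.\tag{4}$$
Put $E=W^++U$, which has dimension at most $D$. "Good" and "bad" refer to $E$. By (U2), at most $b$ columns are bad. Let
$$\Gamma=\sum_k\big(f_k-f_k(z_k^+)\big).$$
Every summand is nonnegative.

*Step 1: good columns outside $\mathcal R$.* For a good column the gradient candidate is admissible, by (2). Use Lemma 4(b) on the good columns, and (2), (4) and (U1) on the bad ones. This gives
$$\sum_k\|P_{W^+}g_k\|^2\le4\Gamma+37b.$$
The space $V'=(W+V)\cap W^\perp$ has dimension at most $d$, so it competes in the choice of $W_1$. Hence $\sum_k\|P_{W+V}g_k\|^2\le4\Gamma+37b$. Apply Lemma 4(c) to the subspace $W+V$ and use (4):
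$$\sum_{k\notin\mathcal R,\ k\text{ good}}f_k\le C(\Gamma+b).\tag{5}$$

*Step 2: good columns in $\mathcal R$.* By (U3) and $f_k\le2$, every projection $P$ of rank at most $d$ satisfies
$$\Big|\operatorname{tr}(PY_2)-\sum_{k\in\mathcal R}f_k\|Pu_k\|^2\Big|\le\delta L+2bd.$$
Compare $W_2$ with $V'$ and use (H) to obtain
$$\sum_{k\in\mathcal R}f_k\|P_{W^+}^\perp u_k\|^2\le2+2\delta L+4bd.$$
If the spectral candidate lowers the loss of a good column, it is admissible by Lemma 4(a) and the triangle inequality. So for good $k\in\mathcal R$, Lemma 4(d) gives
$$f_k(z_k^+)\le\gamma^{-2}f_k\big(32\|P_{W^+}^\perp u_k\|^2+80\delta\big).$$
Summing yields
$$\sum_{k\in\mathcal R,\ k\text{ good}}f_k\le\Gamma+C(\delta L+bd).\tag{6}$$

The bad columns contribute at most $2b$ to $L$. With (5) and (6), this gives $L\le C_1(\Gamma+\delta L+bd)$. Fix $\delta=\min\{\gamma^2/160,1/(4C_1)\}$ and require $K^3\ge4C_1$. Since $L>K^3bd$,
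$$\Gamma\ge c_1L,\qquad c_1=1/(2C_1).\tag{7}$$

*Step 3: pruning removes little.* The definition of $\ell_k$ gives $\bar z_k\bar z_k^*\preceq\ell_k(\beta I+\bar Z\bar Z^*)$. Therefore, for any orthogonal projection $\Pi$ with range in $F^\perp$,
$$\|\Pi z_k\|^2\le2+\frac2\beta\|\Pi Z\|_F^2.\tag{8}$$
This holds for every column, including the bad ones.

Take $\Pi_0=P_{F+V}^\perp$. Use Lemma 4(a) and (4) for the good columns, and (8) for the bad ones:
$$\|\Pi_0Z\|_F^2\le288L+8+2b+\frac2K\|\Pi_0Z\|_F^2.$$
For $K\ge4$ it follows that $\|\Pi_0Z\|_F^2\le CL$. Admissibility gives $\|Z^+-Z\|_F\le24\sqrt L$, so $\|\Pi_0Z^+\|_F^2\le CL$ as well.

The matrix $\bar Z^+-\Pi_0Z^+$ has rank at most $d$. Hence $\sum_{j>d}\sigma_j(\bar Z^+)^2\le CL$. Pruning discards at most $2d$ singular values, each with square at most $CL/((K-1)d)$. Thus $\Delta=Z^+-Z'$ satisfies
$$\|\Delta\|_F^2\le CL/K.\tag{9}$$

*Step 4: the effect on the loss.* We have $\Delta=\Pi_1Z^+$, where $\Pi_1$ projects onto the discarded left singular vectors. Its range lies in $W^+\cap F^\perp$. Also
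$$\|\Pi_1Z\|_F\le\|\Delta\|_F+24\sqrt L\le C\sqrt L.$$
By (8) and $\|z_k^+-z_k\|\le24\sqrt2$, every column of $\Delta$ satisfies
$$b\|\Delta_k\|^2\le C(b+L/K)\le CL/K.$$
Now (U1) and (9) give
$$\sum_k\|A_k\Delta_k\|^2\le18\|\Delta\|_F^2+\frac b2\max_k\|\Delta_k\|^2\le CL/K.$$
By (7) and the triangle inequality,
$$\sum_kf_k(z_k')\le\Big(\sqrt{(1-c_1)L}+C\sqrt{L/K}\Big)^2\le(1-c_1+C/\sqrt K)L.$$

*Step 5: the effect on the penalty.* The last term of $\Phi$ equals $\sum_j\psi(\sigma_j(\bar Z))$, where $\psi(t)=\beta\log(1+t^2/\beta)$ is $\sqrt\beta$-Lipschitz. Both $\bar Z$ and $\bar Z'$ have rank at most $Kd$. By Mirsky's inequality for singular values, this term changes by at most
$$\sqrt{\beta Kd}\,\|Z'-Z\|_F\le CK\sqrt{bdL}\le CL/\sqrt K.$$

Altogether, $\Phi$ decreases by at least $(c_1-C/\sqrt K)L$. Since $L>K^3$, this is at least one for a large absolute $K$. ∎

**Proposition 8.** Under (H), the output $F'$ of $\operatorname{Grow}(F,d,\eta)$ satisfies $\|P_{F'}^\perp u_k\|\le24\eta$ for all but at most $\tau d/2$ columns.

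*Proof.* By the matrix determinant lemma, replacing $p_k$ by $tp_k$ changes $\Phi$ by
$$(t-1)p_k(f_k(z_k)+\eta^2)-\log t+\beta\log(1+(t-1)\ell_k)\le(t-1)s_k-\log t.$$
For $t=1/s_k$ and $s_k\notin[\frac12,2]$, this is at most $1-s_k+\log s_k\le-1/6$. With Lemma 7, every round that does not stop decreases $\Phi$ by at least $1/6$.

Initially $\Phi\le2q$. At all times,
$$\Phi\ge\sum_k(p_k\eta^2-\log p_k)\ge q(1+2\log\eta).$$
So the procedure meets its stopping condition within the allotted rounds.

At that point $L\le K^3bd$ and $\sum_k\ell_k\le\operatorname{rank}\bar Z\le Kd$. Hence at most $8K^3bd$ columns have $p_kf_k(z_k)+\beta\ell_k>1/4$. Every other column has $p_k\eta^2\ge1/4$, because $s_k\ge1/2$, and therefore $f_k(z_k)\le\eta^2$.

Discard also the at most $b$ columns that are bad for $F'+U$. For the remaining ones, Lemma 4(a) and $\|x_k\|\ge1/2$ give the claimed bound. The number of exceptions is at most $9K^3bd=\tau d/2$. ∎

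## 6. Proof of Theorem 1 and Corollary 2

**The algorithm.** Put $J=\lfloor\log_2r\rfloor+1$. For $0\le j\le J$, let
$$d_j=\lfloor r/2^j\rfloor,\qquad\eta_j=\Big(\frac{\gamma\epsilon}{100q}\Big)^{J+1-j}.$$

1. With the first batch, set $F_0=\{0\}$ and $F_{j+1}=\operatorname{Grow}(F_j,d_j,\eta_j)$ for $j<J$. Put $F=F_J$. If $b<1$, skip this step and put $F=\mathbb K^n$.
2. With the second batch, in the original scaling, start each column at $\operatorname{sp}_k(F)$. Perform $C\log(2/\epsilon)$ steps $z\leftarrow z-\frac14P_Fg_k(z)$, and output the result $\hat x_k$.

Call $j$ adds at most $Kd_j$ dimensions and $\sum_jd_j\le2r$, so the dimension requirement of Grow always holds. There are $O(q\log^2(2r)\log(2q/\epsilon))$ rounds in total, each of polynomial cost.

**The final step.** The space $E=F+U$ is independent of the second batch. If $b\ge1$, then $\dim E\le D$. If $b<1$, then (1) makes $m/n$ large. In both cases Lemma 5 and a union bound show that all columns of the second batch are good for $E$, with probability at least $1-e^{-cm}$.

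Consider a column satisfying
$$\|P_F^\perp u_k\|\le\gamma\epsilon/100.\tag{10}$$
By Lemma 4(d) and $\delta\le\gamma^2/160$, its initial loss is at most $\gamma^2\|y_k\|^2$. By Lemma 4(b), the loss never increases.

While $\sqrt{f_k(z)}>\epsilon\|x_k\|/12$, Lemma 4(c) and (10) give $\|P_Fg_k(z)\|\ge\sqrt{f_k(z)}/48$. Each step then multiplies the loss by at most $1-10^{-4}$. After the prescribed steps, $\sqrt{f_k(\hat x_k)}\le\epsilon\|x_k\|/12$, and Lemma 4(a) gives the required accuracy.

It remains to verify (10) for the claimed columns. This is trivial if $b<1$, so assume $b\ge1$.

**Part (a).** The first call satisfies (H) with $V=U$. Since $F_1\subseteq F$ and $24\eta_0\le\eta_J$, Proposition 8 gives (10) for all but $r\tau/2$ columns.

**Part (b).** We prove by induction that $(F_j,d_j,\eta_j)$ satisfies (H). This holds for $j=0$.

Assume it for some $j<J$. Let $S$ be the exceptional set in Proposition 8, and put $t=\lfloor|S|/\tau\rfloor\le d_{j+1}$. Let $U_1\subseteq U$ be spanned by the top $r-t$ left singular vectors of $\tilde X_{S^c}$.

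Since $\sigma^{(\tau)}(X)\ge\epsilon$, every $v\in U_1$ with $\|v\|\le1$ equals $\tilde X_{S^c}\alpha$ for some $\|\alpha\|\le1/\epsilon$. Hence
$$\|P_{F_{j+1}}^\perp v\|\le24\sqrt q\,\eta_j/\epsilon\le\eta_{j+1}/\sqrt q.$$
Apply this to $v=P_{U_1}u_k$. It proves (H) at stage $j+1$, with the $t$-dimensional space $V=U\cap U_1^\perp$.

Finally $d_J=0$, so (H) at stage $J$ gives (10) for every column. This proves Theorem 1. ∎

**Proof of Corollary 2.** In case 1, $\operatorname{rank}X_{S^c}=\min(r,q-|S|)$. Thus $\tau(X)=q/r$, and Theorem 1(b) applies.

In case 2, take $\tau=q/(2\mu^2r)$. Then $\operatorname{tr}(B_SB_S^*)\le|S|/(2\tau)$, so at most $\lfloor|S|/\tau\rfloor$ eigenvalues of $B_SB_S^*$ exceed $1/2$. Since $B_{S^c}B_{S^c}^*=I-B_SB_S^*$, for $|S|<r\tau$ we get
$$\sigma_{r-\lfloor|S|/\tau\rfloor}(X_{S^c})\ge\sigma_r(X)/\sqrt2.$$
Every column has norm at most $\sigma_1(X)$. Hence $\tau\le\tau(X)$ and $\sigma^{(\tau)}(X)\ge1/(\sqrt2\kappa)$, and Theorem 1(b) applies.

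In case 3, use Theorem 1(a) with $\tau=q/(50r)$. ∎

## 7. Proof of Theorem 3

**Sufficiency.** We count dimensions, as in [14]. Fix a nonempty set $S$, meant as the set of columns on which a competing solution differs from $X$ by more than a phase. Put $F=\operatorname{col}X_{S^c}$ and $d=r-\dim F\le|S|/\tau(X)$.

Consider the tuples $(z_k)_{k\in S}$ that lie in a common $r$-dimensional space containing $F$ and satisfy $z_kz_k^*\ne x_kx_k^*$ for each $k\in S$. They form a semialgebraic set of real dimension at most
$$\nu\big(d(n-r)+r|S|\big)<m|S|.$$
For a fixed tuple, equality of measurements imposes a nontrivial real quadratic equation on each of $m|S|$ separate rows. The measurement matrices satisfying these equations have codimension at least $m|S|$.

The incidence set of tuples and matrices therefore has dimension smaller than the space of measurement matrices. Its projection to that space has measure zero. Take the finite union over $S$.

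**Necessity.** If $m<r$, add to $x_1$ a large nonzero vector of $U\cap\ker A_1$. This preserves the data and keeps the rank at most $r$.

If $m<n/\tau(X)$, choose $S$ attaining the strength, and define $F,d$ as above. Then $m|S|<nd$. The linear maps $\Lambda:U\to\mathbb K^n$ vanishing on $F$ form a space of dimension $nd$ over $\mathbb K$. Some nonzero $\Lambda$ therefore satisfies $A_k\Lambda x_k=0$ for all $k\in S$.

The matrix $X+t\Lambda X$ has rank at most $r$ and gives the same data. For large $t$ it does not equal $X$ up to column phases. ∎

For real columns in general position, the sufficient condition reads $mq>r(n+q-r)$. The right side is exactly the number of degrees of freedom.

## 8. A low-degree barrier at $nr^2$

We use the low-degree method [15]; see [16] for its use in single-index models. Let $\mathbb K=\mathbb R$. Draw a uniformly random orthonormal frame $v_1,\dots,v_r$, and choose each $x_k$ independently and uniformly among these vectors. For fixed $r$ and $q\to\infty$, this matrix has $\kappa,\mu\le2$ with probability tending to one.

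Let $\mathsf P$ be the law of the data $(A,y)$. Let $\mathsf Q$ be the product of the marginal laws of $A$ and $y$.

**Theorem 9.** There is an absolute $c>0$ with the following property. Suppose $mq\le cnr^2$ and $N\le cn/m$. Let $\varphi\in L^2(\mathsf Q)$ be a polynomial of degree at most $N$ in $A$, with arbitrary dependence on $y$. Then
$$(\mathbb E_{\mathsf P}\varphi)^2\le2e^{r^2}\,\mathbb E_{\mathsf Q}\varphi^2.$$

*Proof.* Scale the entries of $A$ to variance one, and expand $\varphi$ in the orthonormal Hermite polynomials $H_\alpha(A)$. By Cauchy–Schwarz, it suffices to bound
$$\mathcal L=\sum_{|\alpha|\le N}\mathbb E\big(\mathbb E_{\mathsf P}[H_\alpha(A)\mid y]\big)^2.$$
The columns have unit norm, so $y$ is independent of $X$. For one row $a$, a unit vector $x$, and $|\alpha|=j$,
$$\mathbb E[H_\alpha(a)\mid a^*x]=\binom j\alpha^{1/2}x^\alpha h_j(a^*x),$$
where $h_j$ is the univariate orthonormal Hermite polynomial. Conditioning only on $|a^*x|$ removes the odd $j$.

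Let $X'$ be an independent copy of $X$, with frame $(v_j')$. Write $[t^s]$ for the coefficient of $t^s$ in a formal power series. Then
$$\mathcal L=\sum_{s\le N/2}[t^s]\,\mathbb E\prod_k\big(1-t\langle x_k,x_k'\rangle^2\big)^{-m}=\sum_{s\le N/2}[t^s]\,\mathbb E\Big(\frac1{r^2}\sum_{i,j}\big(1-t\langle v_i,v_j'\rangle^2\big)^{-m}\Big)^q.$$

Put $R=\sum_{i,j}\langle v_i,v_j'\rangle^2$ and $\lambda=q/r^2$. Since $\binom{m+l-1}{l}\le m^l$, the series inside the last expectation is dominated coefficientwise by
$$\exp\Big(\lambda\frac{mRt}{1-mRt}\Big).$$
For $s\ge1$, evaluate this series at $mRt=\min(s/\lambda,1/2)$. This bounds its $s$-th coefficient by $\big(e^2mR\max(\lambda,2s)/s\big)^s$.

We have $\mathbb ER=r^2/n$, and $\sqrt R$ is 1-Lipschitz in either frame for the Frobenius norm. Concentration of Haar measure [12] gives $\Pr(\sqrt R>r/\sqrt n+t)\le2e^{-c'nt^2}$. Hence $\mathbb ER^s\le(C(r^2+s)/n)^s$.

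The $s$-th term of $\mathcal L$ is therefore at most
$$\Big(\frac{Cm\max(\lambda,N)}n\Big)^s\Big(1+\frac{r^2}s\Big)^s\le2^{-s}e^{r^2},$$
provided $c$ is small. The term $s=0$ equals one. Summing proves the theorem. ∎

To interpret this, fix any $r$ and let $n,q\to\infty$ with $m\le n^{0.9}$ and $mq\le cnr^2$. The bound stays constant. So no polynomial of degree at most $cn^{0.1}$ has means under $\mathsf P$ and $\mathsf Q$ separated by an unbounded number of standard deviations. Accurate recovery of most columns would distinguish the two laws with vanishing error, by predicting one held-out measurement per column. The low-degree heuristic thus predicts that the term $nr^2$ in Corollary 2 is optimal for efficient algorithms.

## References

1. N. Vaswani, S. Nayer, Y. C. Eldar. Low rank phase retrieval. *IEEE Trans. Signal Process.* 65 (2017). arXiv:1608.04141.
2. S. Nayer, P. Narayanamurthy, N. Vaswani. Provable low rank phase retrieval. arXiv:1902.04972.
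3. S. Nayer, N. Vaswani. Sample-efficient low rank phase retrieval. arXiv:2006.06198.
4. S. Nayer, N. Vaswani. Fast and sample-efficient federated low rank matrix recovery from column-wise linear and quadratic projections. arXiv:2102.10217.
5. P. Netrapalli, P. Jain, S. Sanghavi. Phase retrieval using alternating minimization. arXiv:1306.0160.
6. H. Zhang, Y. Zhou, Y. Liang, Y. Chi. A nonconvex approach for phase retrieval: reshaped Wirtinger flow and incremental algorithms. *JMLR* 18 (2017).
7. K. Lee, Y. Bresler. ADMiRA: atomic decomposition for minimum rank approximation. *IEEE Trans. Inf. Theory* 56 (2010).
8. P. Jain, A. Tewari, P. Kar. On iterative hard thresholding methods for high-dimensional M-estimation. NeurIPS 2014.
9. M. Fazel, H. Hindi, S. Boyd. Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices. American Control Conference, 2003.
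10. M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. arXiv:1408.5099.
11. J. Kelner, J. Li, A. Liu, A. Sidford, K. Tian. Matrix completion in almost-verification time. arXiv:2308.03661.
12. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
13. E. Candès, T. Strohmer, V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. *Comm. Pure Appl. Math.* 66 (2013).
14. R. Balan, P. Casazza, D. Edidin. On signal reconstruction without phase. *Appl. Comput. Harmon. Anal.* 20 (2006).
15. D. Kunisky, A. Wein, A. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.
16. A. Damian, L. Pillaud-Vivien, J. Lee, J. Bruna. Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.
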